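\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\STr}{{\rm STr}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{\bf The equivalence principle and\\ repulsive bound states in Matrix theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ratio $\kappa$ of the time-averaged one-loop potential between a
classical Matrix theory object and a graviton to its supergravity value. Kabat
and Taylor found $\kappa=1$ in a formal large-$N$ limit for smooth membranes, and
left general matrices open. We derive an exact formula for the discrepancy, valid
for irreducible matrices at every $N$. It gives an explicit error bound and
extends their theorem to configurations with no membrane limit. We also show that
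$\kappa=1-4/[3(N^2-1)]$ for every bounded ellipsoidal motion, so that all bound
states at $N=2$ have $\kappa=5/9$, and that the minimum at $N=3$ is $7/18$.
Finally we prove that the unrestricted large-$N$ statement is false, even in
sign. For all large $N=3m+2$ there are exact, irreducible, rigidly rotating
solutions with any prescribed $\kappa$ between $-N/6000$ and $N/6000$. Those with
$\kappa<0$ repel a graviton at all times.
\end{abstract}

\section{Introduction}

The conjecture of Banks, Fischler, Shenker and Susskind \cite{BFSS} requires
matrix quantum mechanics to reproduce the long-range forces of 11-dimensional
gravity. In particular, the force exerted by a localized object should depend on
its momentum and not on its composition. Kabat and Taylor \cite{KT} turned this
into a statement about classical matrices. The one-loop potential between an
object and a graviton with one unit of longitudinal momentum, at transverse rest
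at a large distance $b$, is $-5W/128b^7$. The coupling $W$ is quartic in the
field strengths of the object (see also \cite{CT}). For an object with momenta
$p^+=N/R$ and $p^-=E>0$, agreement with supergravity means that
\be\label{kappa}
\kappa\equiv\frac{N\langle W\rangle}{96R^2E^2}
\ee
equals one, where $\langle\cdot\rangle$ is a time average. The main theorem of
\cite{KT} gives $\kappa=1$ at large $N$. Its proof replaces matrices by functions
on a smooth sphere, and the extension to other matrices was posed there as a
problem. The companion theorem on two massive objects assumes $\kappa=1$ for each.

Subsequent work extended the comparison to moving probes and higher multipoles
\cite{TVR}, identified $W/96R$ with the component $T^{--}$ of a matrix stress
tensor \cite{KT2}, proved that this tensor is conserved \cite{VR}, and included
fermions \cite{TVR2}. These results do not determine $\langle W\rangle$. The terms
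of second and higher order in the probe velocity were evaluated for arbitrary
matrices in \cite{TVR}, but the static term still required the membrane
approximation. Beyond that approximation, the results we know of concern special
configurations, such as round two-spheres \cite{KT,TVR} and four-spheres
\cite{CLT}. For a review see \cite{Taylor}.

In this paper we treat general matrices. We prove an exact finite-$N$ version of
the theorem of \cite{KT}, in which the discrepancy is expressed through three
kinds of quantities: commutators of field strengths, Nambu four-brackets, and the
part of the energy flux which is not a gradient. All three vanish on a smooth
spherical membrane, and no limiting surface is needed for them to be small. This
gives a quantitative account of the finite-$N$ violation of the equivalence
principle, as asked for in \cite{KT2}. We then show that some such hypothesis is
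unavoidable. At large $N$ the ratio $\kappa$ takes every real value on irreducible
bound states. Repulsion of 0-branes is familiar for 6-branes of infinite extent
\cite{Lifschytz}; our repulsive objects are exact solutions of finite size, built
from finite matrices.

Section 2 develops the matrix versions of the energy density and of the
longitudinal coordinate. Section 3 expresses $W$ in these variables. In Section 4
we compare with supergravity, first for ellipsoids and small $N$ and then in
general. The repulsive solutions are constructed in Section 5, and Section 6
discusses what remains open.

\section{Matrix description of localized objects}

\subsection{Equations of motion}

We use the units of \cite{KT}. For $N\times N$ matrices define
\[
\{A,B\}=i[A,B],\qquad A\circ B=\tfrac12(AB+BA),\qquad
\tr=\tfrac1N\Tr,\qquad \|A\|^2=\tr A^\dagger A .
\]
Repeated indices are summed, as are free indices inside a norm or a square. The
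bracket obeys the Jacobi identity, acts as a derivation of $\circ$, and can be
integrated by parts under the trace. For nine Hermitian matrices $X_i(t)$ put
\[
P_i=\dot X_i,\qquad D_i=\{X_i,\,\cdot\,\},\qquad F_{ij}=D_iX_j,\qquad
\Delta=-D_iD_i .
\]
The equations of motion and the Gauss constraint are
\be\label{eom}
\dot P_i=D_jF_{ji}=-\Delta X_i,\qquad \dot F_{ij}=D_iP_j-D_jP_i,\qquad D_iP_i=0 .
\ee
By a bound state we mean a solution with $E>0$ whose matrices stay bounded in
time. If a time average fails to converge, our statements apply to each of its
limit points.

We will need the totally antisymmetric Nambu four-bracket (see e.g.\ \cite{CZ})
\[
[A,B,C,D]=\{A,B\}\circ\{C,D\}-\{A,C\}\circ\{B,D\}+\{A,D\}\circ\{B,C\} .
\]
For Poisson brackets on a surface it vanishes identically, because
$dA\wedge dB\wedge dC\wedge dD=0$. It will occur in three combinations:
\be\label{nambu}
M_{ijkl}=[X_i,X_j,X_k,X_l],\qquad
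\Lambda_j=-\tfrac12[X_j,X_k,X_l,F_{kl}],\qquad
\Gamma=[X_j,X_k,P_j,P_k] .
\ee

\subsection{Energy density and energy flux}

Consider the matrices
\[
e=\tfrac12P_iP_i+\tfrac14F_{ij}F_{ij},\qquad S_j=P_k\circ F_{jk} .
\]
The mean $\bar e=\tr e=RE/N$ is conserved, and we write $\hat e=e-\bar e$. On a
membrane $e$ and $S_j$ become $\dot X^-$ and $D_jX^-$. Hoppe \cite{Hoppe} proposed
these relations as matrix constraints on $X^-$ and showed that they need not be
consistent; the obstructions he noted correspond to $\Gamma$ and $\Lambda_j$. We
will not impose the constraints, and will keep the obstructions.

Expanding (\ref{nambu}) and using the Gauss constraint gives
\[
\Lambda_j=D_lF_{lk}\circ F_{jk}-\tfrac12F_{kl}\circ D_jF_{kl},\qquad
\Gamma=F_{jk}\circ\{P_j,P_k\}+D_jP_k\circ D_kP_j .
\]
From (\ref{eom}) we then find
\begin{align}
\dot e&=P_k\circ D_jF_{jk}+F_{jk}\circ D_jP_k=D_jS_j,\label{cons}\\
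\dot S_j&=D_lF_{lk}\circ F_{jk}+P_k\circ(D_jP_k-D_kP_j)
=D_je-P_k\circ D_kP_j+\Lambda_j .\nonumber
\end{align}
The Gauss constraint and the Jacobi identity imply
$D_jD_kP_j=\{F_{jk},P_j\}$, so
\[
\{P_j,S_j\}+D_j(P_k\circ D_kP_j)
=\Gamma+P_k\circ\bigl(\{P_j,F_{jk}\}+D_jD_kP_j\bigr)=\Gamma .
\]
Since $\ddot e=\{P_j,S_j\}+D_j\dot S_j$, the energy density obeys the exact wave
equation
\be\label{wave}
\ddot e+\Delta e=2\{P_j,S_j\}-\Gamma+D_j\Lambda_j .
\ee

\subsection{The longitudinal coordinate at finite $N$}

Call the $X_i$ irreducible if only multiples of the identity commute with all of
them. Since $\tr B^\dagger\Delta B=\|D_jB\|^2$, this means that the lowest
eigenvalue $\lambda$ of $\Delta$ on traceless matrices is positive. We can then
define traceless Hermitian matrices $\xi,\psi,\sigma_j$ by
\be\label{xi}
\Delta\xi=-D_jS_j,\qquad \Delta\psi=\hat e,\qquad \sigma_j=S_j-D_j\xi .
\ee
As $D_j\sigma_j=0$, the matrix $\xi$ minimizes $\|S_j-D_j\xi\|$, and
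\be\label{pyth}
\|S\|^2=\|D\xi\|^2+\|\sigma\|^2 .
\ee
Thus $\xi$ is the best available candidate for the fluctuating part of $X^-$.
It resembles Goldstone's formula for $X^-$ and its matrix versions
\cite{Hoppe,HT}, but uses the Laplacian of the configuration itself in place of
one on an auxiliary surface.

\section{Matrix theory potential}

We take from \cite{KT,KT2} the one-loop coupling
\be\label{W}
W=24\,\STr\Bigl(F_{\mu\nu}F^{\nu\lambda}F_{\lambda\rho}F^{\rho\mu}
-\tfrac14(F_{\mu\nu}F^{\mu\nu})^2\Bigr),\qquad F_{0i}=P_i .
\ee
The signature is $(-+\cdots+)$, and STr averages the trace over orderings of the
four field strengths. Set $w=W/96N$, so that $\kappa=\langle w\rangle/\bar e^2$.

If the field strengths commute, then
$M_{ijkl}^2=3(F_{ij}F_{ij})^2-6F_{ij}F_{jk}F_{kl}F_{li}$, and the polynomial in
(\ref{W}) equals $4(e^2-S_j^2-M_{ijkl}^2/24)$. In general we must correct for the
ordering, using
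\[
\Tr(A\circ B)(C\circ D)-\STr(ABCD)
=\tfrac1{12}\Tr\bigl(\{A,C\}\{B,D\}+\{A,D\}\{B,C\}\bigr).
\]
For $B=A$ and $D=C$ both sides equal $\frac13\Tr(A^2C^2-ACAC)$, and the general
case follows by polarization. Denote the commutators of field strengths by
\[
c_{i,j}=\{P_i,P_j\},\qquad c_{i,jk}=\{P_i,F_{jk}\},\qquad
c_{ij,kl}=\{F_{ij},F_{kl}\},\qquad \beta_{ij}=c_{ki,kj}.
\]
Then $\|e\|^2$, $\|S\|^2$ and $\|M\|^2/24$ exceed their symmetrized versions by
\[
\tfrac1{24}\tr\bigl(c_{i,j}^2+c_{i,jk}^2+\tfrac14c_{ij,kl}^2\bigr),\quad
\tfrac1{12}\tr\bigl(c_{i,j}\beta_{ij}-c_{i,jk}c_{k,ji}\bigr),\quad
\tfrac1{96}\tr\bigl(4\beta_{ij}^2-c_{ij,kl}^2\bigr),
\]
respectively. For arbitrary matrices we therefore have
\begin{align}
w&=\bar e^2+\|\hat e\|^2-\|S\|^2-\tfrac1{24}\|M\|^2-\cC,\label{w}\\
\cC&=\tfrac1{24}\tr\bigl(c_{i,j}^2-2c_{i,j}\beta_{ij}-\beta_{ij}^2+c_{i,jk}^2
+2c_{i,jk}c_{k,ji}+\tfrac12c_{ij,kl}^2\bigr).\label{C}
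\end{align}

As a check, take the round sphere $X_a=u(t)J_a$, where the $J_a$ generate the
$N$-dimensional irreducible representation of $SU(2)$, with Casimir
$c_2=(N^2-1)/4$. Here $\hat e=S=M=0$, while $\bar e=\frac12c_2(\dot u^2+u^4)$ and
$\cC=\frac1{12}c_2(\dot u^2+u^4)^2$. This gives $\kappa=1-1/3c_2$, as found in
\cite{KT}.

\section{Comparison to supergravity}

We begin with two cases in which $\kappa$ can be controlled for every bound state,
and then prove the general theorem.

\subsection{Ellipsoid-graviton interaction}\label{sec:ell}

The value found for the round sphere turns out to be independent of shape, spin
and motion. {\em Every bound state of the form $X_i=\vec x_i(t)\cdot\vec J$,
$i=1,\ldots,9$, has}
\be\label{ellipsoid}
\kappa=1-\frac{4}{3(N^2-1)} .
\ee
{\em In particular, every bound state at $N=2$ has $\kappa=5/9$.}

To prove this, replace $\vec J$ by the position $\vec n$ on a sphere of radius
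$\sqrt{c_2}$, with Poisson bracket $\{n_a,n_b\}=-\epsilon_{abc}n_c$, and replace
tr by the average over the sphere. As observed in \cite{KT}, this leaves the
equations of motion unchanged. Now
\[
\tr(\vec a\cdot\vec J)^2=\tfrac13c_2|\vec a|^2,\qquad
\tr(\vec a\cdot\vec J)^4=\Bigl(1-\frac1{3c_2}\Bigr)\tfrac15c_2^2|\vec a|^4 ,
\]
and the averages over the sphere are the same without the factor $1-1/3c_2$. All
field strengths are linear in $\vec J$. By polarization, $\bar e$ is unchanged and
$w=(1-1/3c_2)\,w_{\rm sphere}$.

On the sphere $M=\cC=0$. Put $y=\frac12X_kP_k$. The Gauss constraint says that
$\vec x_k\otimes\dot{\vec x}_k$ is symmetric, so $dy=P_k\,dX_k$ and $D_jy=S_j$. In
terms of the $3\times3$ matrix $I=\vec x_k\otimes\vec x_k$,
\[
\tfrac12X_k\dot P_k=\tfrac12\vec n\cdot(I^2-I_{aa}I)\vec n,\qquad
\tfrac14F_{ij}F_{ij}=\tfrac12\vec n\cdot{\rm adj}(I)\,\vec n .
\]
By the Cayley--Hamilton theorem these differ by a multiple of $\vec n^{\,2}$, so
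$\dot y-e$ is constant on the sphere. Equations (\ref{cons}) and (\ref{w}) now
give
\[
w_{\rm sphere}=\bar e^2+\frac{d}{dt}\tr(y\hat e).
\]
For a bound state $y$ and $\hat e$ are bounded, and (\ref{ellipsoid}) follows. At
$N=2$ every bound state has the assumed form after a translation.

\subsection{Interactions at $N=3$}

{\em Every bound state at $N=3$ has $\kappa\ge7/18$, and this value is attained.}

A bound state has $\Tr P_i=0$, so all its field strengths are traceless. A
traceless $3\times3$ matrix obeys $\Tr A^4=\frac12(\Tr A^2)^2$. Hence
$\STr(ABCD)$ is one sixth of the sum of the three pairings $\Tr AB\,\Tr CD$, and
(\ref{W}) becomes
\[
W=8G_{\mu\nu}G^{\mu\nu}-(G^\mu{}_\mu)^2
-\tfrac23B_{\mu\nu\lambda\rho}B^{\mu\nu\lambda\rho},
\]
where $G_{\mu\nu}=\Tr F_{\mu\lambda}F_\nu{}^\lambda$ and
$B_{\mu\nu\lambda\rho}=\Tr(F_{\mu\nu}F_{\lambda\rho}+F_{\mu\lambda}F_{\rho\nu}
+F_{\mu\rho}F_{\nu\lambda})$. The Jacobi identity gives $B_{ijkl}=0$, so the last
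term is nonnegative. The Gauss constraint gives $G_{0i}=0$. With
$K=\frac12\Tr P_i^2$ and $V=\frac14\Tr F_{ij}^2$ we have $G_{00}=2K$ and
$G_{ii}=4V-2K$. Therefore
\[
W\ge32K^2+\tfrac89(4V-2K)^2-16(V-K)^2=\tfrac{16}9(K+V)(11K-V).
\]
The virial theorem gives $\langle K\rangle=2\langle V\rangle=\frac23RE$, and so
$\kappa\ge7/18$.

From now on write $Z_a=X_{2a-1}+iX_{2a}$, and let $U_1,U_2$ be the $N\times N$
clock and shift matrices. The rotating torus (see \cite{Hoppe97,AFP}) is the
solution
\be\label{torus}
Z_1=e^{i\omega t}U_1,\qquad Z_2=e^{i\omega t}U_2,\qquad \omega=2\sin(\pi/N).
\ee
At $N=3$ it has constant $\Tr X_iX_j$ and vanishing $\Tr X_iF_{jk}$. Since
$G_{ij}=-\frac12\partial_t^2\Tr X_iX_j$ and
$B_{0ijk}=\partial_t\Tr X_iF_{jk}$, it saturates the bound.

\subsection{General interactions with a graviton at finite $N$}\label{sec:main}

We now come to the general theorem. {\em For every $N$ and every solution of
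(\ref{eom}), at all times when the $X_i$ are irreducible,}
\be\label{main}
w=\bar e^2+\frac{d}{dt}\tr(\xi\hat e)-\cD ,
\ee
{\em where the discrepancy is}
\be\label{D}
\cD=\cC+\tfrac1{24}\|M\|^2+\|\sigma\|^2
+\tr\bigl(\psi\,\Gamma+\Lambda_jD_j\psi+2\sigma_j\{P_j,\psi\}\bigr).
\ee
Each term of $\cD$ is a gauge-invariant function of $X_i$ and $P_i$ at one time.
The terms $\|\hat e\|^2$ and $\|S\|^2$ of (\ref{w}), which are of leading order
even on a smooth membrane, no longer appear.

For the proof, note from (\ref{cons}) and (\ref{xi}) that
$\tr(\xi\hat e)=-\tr(\dot e\,\Delta^{-1}\hat e)$. Differentiating the three
factors gives
\[
\frac{d}{dt}\tr(\xi\hat e)=-\tr(\psi\,\ddot e)-\tr(\psi\,\dot\Delta\xi)-\|D\xi\|^2 .
\]
By the Gauss constraint,
\[
\dot\Delta\xi=-\{P_j,D_j\xi\}-D_j\{P_j,\xi\}=-2\{P_j,D_j\xi\}.
\]
We substitute (\ref{wave}) for $\ddot e$ and use
$\tr(\psi\Delta e)=\|\hat e\|^2$. The two terms containing $\{P_j,\cdot\}$ combine
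into $\{P_j,\sigma_j\}$, leaving
\[
\frac{d}{dt}\tr(\xi\hat e)=\|\hat e\|^2-\|D\xi\|^2
+\tr\psi\bigl(\Gamma-D_j\Lambda_j-2\{P_j,\sigma_j\}\bigr).
\]
Integrating by parts and using (\ref{pyth}) and (\ref{w}), we obtain (\ref{main}).

To turn this into an error bound, let $\nu$ be the least constant such that
$\|\{P_j,B\}\|\le\nu\|D_jB\|$ for all $B$. It measures the rate of strain of the
object. The definition of $\lambda$ gives
\[
\|\psi\|\le\frac{\|\hat e\|}{\lambda},\qquad
\|D\psi\|\le\frac{\|\hat e\|}{\sqrt\lambda},\qquad
\|\xi\|\le\frac{\|S\|}{\sqrt\lambda}.
\]
Consequently
\begin{align}
\Bigl|\frac1T\int_0^Tw\,dt-\bar e^2\Bigr|&\le\frac1T\int_0^T|\cD|\,dt
+\frac2T\max_{t=0,T}\frac{\|S\|\,\|\hat e\|}{\sqrt\lambda},\label{bound1}\\
|\cD|&\le|\cC|+\frac{\|M\|^2}{24}+\|\sigma\|^2
+\|\hat e\|\Bigl(\frac{\|\Gamma\|}{\lambda}
+\frac{\|\Lambda\|+2\nu\|\sigma\|}{\sqrt\lambda}\Bigr).\label{bound2}
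\end{align}

This yields a large-$N$ theorem stated entirely in terms of matrices. {\em Consider
a sequence of solutions, each with $\inf_t\lambda>0$. Suppose that, uniformly in
time, $\|\hat e\|/\bar e$ and $\nu/\sqrt\lambda$ are bounded, and that the norms of
the commutators $c$, as well as $\|M\|$, $\|\Lambda\|/\sqrt\lambda$,
$\|\Gamma\|/\lambda$ and $\|\sigma\|$, are $o(\bar e)$. Then $\kappa\to1$.} Indeed,
energy conservation bounds $S$ and $\hat e$ for each solution, so the last term of
(\ref{bound1}) disappears as $T\to\infty$, and (\ref{bound2}) is $o(\bar e^2)$.

\subsection{Large $N$ limits}\label{sec:limits}

First we recover the result of \cite{KT}. The proof of (\ref{main}) applies
without change to functions on an immersed sphere. There $\cC$ and all
four-brackets vanish. Also $\sigma=0$, because the Gauss constraint makes
$P_k\,dX_k$ closed, hence exact. So $\cD=0$, which is their theorem.

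The bound (\ref{bound2}) also estimates the corrections. Let $\hbar=2/N$, and let
$Q$ be the usual map from polynomials on the unit sphere to matrices
\cite{dHN,KT}. Consider a phase space point $X_i=Q(x_i)$, $P_i=\hbar Q(p_i)$
obeying the Gauss constraint, with polynomials of bounded degree and bounded
coefficients. Suppose that $\|\{\hbar J_a,B\}\|\le C\|D_jB\|$ for all $B$, with
$C$ fixed. This holds, for instance, if three of the coordinates describe a fixed
nondegenerate ellipsoid. It implies $\lambda\ge2\hbar^2/C^2$ and, by the Leibniz
rule, $\nu=O(\hbar)$.

The product $Q(f)Q(g)$ is the image of a function which is polynomial in $\hbar$,
and reversing the factors sends $\hbar\to-\hbar$. So $\circ$ and the bracket
reproduce their classical counterparts with relative errors $O(\hbar^2)$. Hence
\[
c=O(\hbar^3),\qquad M=O(\hbar^4),\qquad \Lambda=O(\hbar^5),\qquad
\Gamma=O(\hbar^6).
\]
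The form $p_k\,dx_k$ is closed, and so exact, up to $O(\hbar^2)$. The minimizing
property of $\xi$ then gives $\|\sigma\|=O(\hbar^4)$. Thus $\cD=O(\hbar^6)$. As
$\bar e$ is of order $\hbar^2$, the relative discrepancy is $O(1/N^2)$. By
(\ref{ellipsoid}) this rate cannot be improved.

Next we give exact solutions with $\kappa\to1$ and no membrane limit. Let
$U_3=(U_1U_2)^l$ and $s=2\sin(\pi l/N)$, with $1\le l\le N/2$, and take
\[
Z_a=\rho_au(t)U_a\quad(\mbox{no sum}),\qquad \rho_1=\rho_2=1,\qquad
\rho_3^2=2-4\sin^2(\pi/N)/s^2 .
\]
Then $\Delta U_a=2s^2u^2U_a$, and (\ref{eom}) reduces to $\ddot u=-2s^2u^3$. The
matrices $e$ and $X_kX_k$ are multiples of the identity, so $\hat e=0$ and
$S_j\propto D_j(X_kX_k)=0$. For unit amplitude $\bar e$ is of order $s^2$.

Every field strength is a bounded sum of monomials in the $U_a$, with coefficients
$O(s)$. The commutation angles $\theta$ of these monomials are $O(s)$, so
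$\cC=O(s^6)$. A four-bracket of monomials has coefficient
$\theta_{12}\theta_{34}-\theta_{13}\theta_{24}+\theta_{14}\theta_{23}+O(s^4)$. The
quadratic part vanishes because the angles are cross products of two-dimensional
mode vectors, so $M=O(s^4)$. Equation (\ref{w}) gives
\[
\kappa=1+O(l^2/N^2).
\]
If $l\to\infty$ with $l/N\to0$, traces of words in the $U_a$ converge to integrals
over a three-torus. The object fills out three dimensions, and its modes may far
exceed the cutoff $\sqrt N$ of \cite{KT}, yet it has the correct potential.

Neither the condition on $\sigma$ nor the condition on four-brackets can be
dropped. For the torus (\ref{torus}), $\hat e=0$ and the estimates just given for
$\cC$ and $M$ apply with $l=1$. However,
\[
S_1+iS_2=-\tfrac12\omega\bigl(U_2Z_1U_2^\dagger-U_2^\dagger Z_1U_2\bigr),
\]
and similarly for $S_3+iS_4$. Thus
$\|\sigma\|^2=\|S\|^2=2\omega^4\cos^2(\pi/N)$, while $\bar e=\frac32\omega^2$, and
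$\kappa\to1/9$. Geometrically, this membrane is extended along $X^-$.

Now take two solutions in orthogonal sets of directions, and let them act on the
two factors of a tensor product. This is again a solution. The mixed components of
$M$ are $F_{ij}\otimes F_{kl}$, so (\ref{w}) gives
\be\label{product}
w=w_1+w_2+2\bar e_1\bar e_2-4v_1v_2,\qquad v=\tfrac14\tr F_{ij}^2 .
\ee
For a round sphere $v=\bar e\,u^4$, where $u$ is normalized so that
$\dot u^2\propto1-u^4$. Averaging the derivatives of $u\dot u$ and $u^5\dot u$ gives
$\langle u^4\rangle=1/3$ and $\langle u^8\rangle=5/21$. For two equal spheres
pulsating in phase, $\kappa\to16/21$. Here $\sigma=0$ and the commutators are
negligible, so the whole discrepancy comes from $M$.

\section{Repulsive bound states}

All the objects so far attract gravitons. We now prove that this is not a general
property of Matrix theory.

{\em Let $N=3m+2$ with $m$ sufficiently large, and let $|\kappa_0|\le N/6000$. There
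is an exact irreducible bound state on which $W$ is constant in time and
$\kappa=\kappa_0$.}

The solutions are rotating networks of 0-branes joined by weak off-diagonal
strings. We first solve the equations at leading order in the string amplitude,
then show that this solution continues to an exact one, and finally compute $W$.

\subsection{Rigid rotations}

Set $X_7=X_8=X_9=0$, and consider motions which are rotations up to a gauge
transformation, as in \cite{BDL}:
\[
Z_a(t)=e^{i\omega_at}e^{iAt}Z_ae^{-iAt},\qquad a=1,2,3,\qquad A=A^\dagger .
\]
Such a motion is bounded and has constant $W$. It solves (\ref{eom}) precisely
when $(A,Z_a)$ is a critical point of
\[
L=\Tr\Bigl(\tfrac12\sum_a\bigl|\omega_aZ_a+[A,Z_a]\bigr|^2
-\tfrac14F_{ij}F_{ij}\Bigr),
\]
where $|B|^2=B^\dagger B$. Variation of $A$ gives the Gauss constraint.

Introduce a small parameter by
\[
\omega_1=\epsilon\Omega_1,\qquad\omega_2=\epsilon\Omega_2,\qquad
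\omega_3=\mu,\qquad Z_3=\epsilon\phi .
\]
From here on $a,b$ label basis vectors, or sites. Write the diagonal entries of the
five matrices $(A,X_1,\ldots,X_4)$ as points $(A_a,y_a)\in{\mathbb R}^{1,4}$, with
differences $k_{ab}$. Write their off-diagonal entries as
$\epsilon v_{ab}\in{\mathbb C}^5$. Using the Minkowski product, define
\[
L_\epsilon=\epsilon^{-2}L-\sum_{a<b}|k_{ab}\cdot v_{ab}|^2 .
\]
This is a polynomial in $\epsilon$. With $\Omega={\rm diag}(\Omega_1,\Omega_2)$
acting on $y_a\in{\mathbb C}^2$, and $f_{ab}=\mu+A_a-A_b$, its constant term is
\be\label{L0}
L_0=\tfrac12\sum_a|\Omega y_a|^2
+\tfrac12\sum_{a,b}\bigl(f_{ab}^2-|y_a-y_b|^2\bigr)|\phi_{ab}|^2
-\sum_{a<b}k_{ab}^2\,\bar v_{ab}\cdot v_{ab}.
\ee

The term added to $L$ only fixes the gauge. An infinitesimal gauge transformation
with off-diagonal parameter $\epsilon\alpha$ changes $k_{ab}\cdot v_{ab}$ by
$-ik_{ab}^2\alpha_{ab}+O(\epsilon)$. If all $k_{ab}^2\ne0$ and $\epsilon$ is small,
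we can choose $\alpha$ so that this change equals $k_{ab}\cdot v_{ab}$. Since $L$
is gauge invariant, a critical point of $L_\epsilon$ must then have
$k_{ab}\cdot v_{ab}=0$. It is therefore a critical point of $L$.

\subsection{A rotating string network}

The sites form three rings $p_j,q_j^+,q_j^-$, with $j\in{\mathbb Z}_m$, together
with two points $x^\pm$ on their common axis. Let $\zeta=e^{2\pi i/m}$. On each ring
$A_a$ is constant and $y_a=(\rho\zeta^j,z)$, with $\rho$ and $z$ real and of either
sign. We denote the pairs $(\rho,z)$ by $p$ and $q^\pm$, and likewise write
$x^\pm=(0,z^\pm)$. A common shift of the $A_a$ has no effect, so we set $A_p=0$.

Take $v=0$, and let the only nonzero entries of $\phi$ be the links
\be\label{links}
\phi_{x^\pm q_j^\pm}=\varphi_1^\pm\,\bar\chi_j^\pm,\qquad
\phi_{p_jx^\pm}=\varphi_2^\pm\,\chi_j^\pm,\qquad
\phi_{p_jq_j^\pm}=\varphi_3^\pm,
\ee
with real $\varphi$'s and with $\chi_j^+=1$, $\chi_j^-=\zeta^j$. The phases $\chi$
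drop out of $L_0$, but they will produce the negative term in $W$.

For each sign, let $\ell_1,\ell_2,\ell_3$ be the lengths of the three kinds of link
and $f_1,f_2,f_3$ the corresponding values of $f_{ab}$. Varying the $\varphi$'s
gives $f_n^2=\ell_n^2$. We choose the branch
\[
f_1=\ell_1,\qquad f_2=\ell_2,\qquad f_3=-\ell_3 .
\]
These equations determine $A_{x^\pm}$ and $A_{q^\pm}$. Because $f_1+f_2-f_3=\mu$,
they also require
\be\label{perimeter}
\ell_1^\pm+\ell_2^\pm+\ell_3^\pm=\mu .
\ee
Varying $A_{x^\pm}$ and $A_{q^\pm}$ shows that the three links have a common tension,
$(\varphi_n^\pm)^2\ell_n^\pm=\tau_\pm$. Varying the positions gives
\begin{align}
\Omega^2q^\pm&=\tau_\pm\Bigl(\frac{q^\pm-x^\pm}{\ell_1^\pm}
+\frac{q^\pm-p}{\ell_3^\pm}\Bigr),\qquad
\Omega^2p=\sum_\pm\tau_\pm\Bigl(\frac{p-x^\pm}{\ell_2^\pm}
+\frac{p-q^\pm}{\ell_3^\pm}\Bigr),\label{rings}\\
\frac1m\Omega_2^2z^\pm&=\tau_\pm\,
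\frac{\partial(\ell_1^\pm+\ell_2^\pm)}{\partial z^\pm}.\label{axis}
\end{align}

We count $\Omega_1,\Omega_2,\mu$ among the unknowns, and impose three
normalizations. With $u_\pm=q^\pm-p$ and $s_\pm=2\tau_\pm/\ell_3^\pm$, they are
\be\label{norm}
s_++s_-=2,\qquad(u_++u_-)_\rho=-6r,\qquad(u_+-u_-)_z=6h .
\ee
Here $r,h>0$ are parameters with
\[
r^2+h^2=1,\qquad \tfrac14\le r^2\le\tfrac12 .
\]
The system (\ref{perimeter})--(\ref{norm}) depends smoothly on $1/m$. At $1/m=0$ it
has the solution
\be\label{base}
\begin{gathered}
p=(2r,0),\qquad x^\pm=(0,\pm2h),\qquad q^\pm=(-r,\pm3h),\qquad \ell_n^\pm=n,\\
\tau_\pm=\tfrac32,\qquad\Omega_1^2=3,\qquad\Omega_2^2=1,\qquad\mu=6,\qquad
A_{x^\pm}=4,\qquad A_{q^\pm}=9 .
\end{gathered}
\ee

We claim that the Jacobian is invertible there. At $1/m=0$, equation (\ref{axis})
places $x^\pm$ on the segment from $p$ to $q^\pm$. It does so nondegenerately,
since $\ell_1+\ell_2$ has positive second derivative in $z^\pm$. What remains,
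besides (\ref{norm}), is
\[
\Omega^2q^\pm=s_\pm u_\pm,\qquad\Omega^2p=-s_+u_+-s_-u_-,\qquad 2|u_\pm|=\mu .
\]
The first two equations say that the radial and axial coordinates of $(q^+,p,q^-)$
are eigenvectors of the Laplacian of a three-site chain with weights $s_\pm$. At
$s_\pm=1$ its eigenvalues $0,1,3$ are simple. So for $s_\pm=1\pm\delta$ the
positions and $\Omega$ are determined nondegenerately by $\delta$ and (\ref{norm}).
Linearizing $\Omega^2u_\pm=2s_\pm u_\pm+s_\mp u_\mp$, we find
\[
u_\pm=\Bigl(-3r\bigl(1\pm\tfrac12\delta\bigr),\
\pm3h\bigl(1\mp\tfrac32\delta\bigr)\Bigr),\qquad
|u_+|^2-|u_-|^2=18(r^2-3h^2)\,\delta .
\]
As $r^2-3h^2\le-1$, the last two equations fix $\delta$ and $\mu$. This proves the
claim. By the implicit function theorem, for all large $m$ the network has a
solution which is continuous in $r$ and differs from (\ref{base}) by $O(1/m)$,
uniformly in $r$.

\subsection{Exact solutions}

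Two symmetries of $L_\epsilon$ preserve the network. The first shifts $j\to j+1$,
multiplies the basis vector $x^-$ by $\zeta^{-1}$, and multiplies $Z_1$ by $\zeta$.
The second sends $j\to-j$ and complex conjugates all entries of $A,Z_1,Z_2,Z_3$.
They generate a finite group of real linear maps. Hence a critical point among
invariant configurations is a critical point among all configurations.

An invariant configuration consists of the network variables used above, together
with invariant values of $v$ and of the entries of $\phi$ off the links. In
(\ref{L0}) these extra variables appear quadratically. The Jacobian of the
critical point equations, supplemented by (\ref{norm}), is therefore block
diagonal. We have inverted the network block. The other block is invertible if
\be\label{nonres}
|A_a-A_b|\ne|y_a-y_b|\quad(a\ne b),\qquad\quad
|f_{ab}|\ne|y_a-y_b|\quad(\mbox{$ab$ not a link}).
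\ee
At (\ref{base}) the relevant numbers are as follows.
\[
\begin{array}{c|c|c|c}
a,\ b&|y_a-y_b|&|A_a-A_b|&|f_{ab}|,\ |f_{ba}|\\ \hline
\mbox{both $p$, both $q$, or both $x$}&<6&0&6,\ 6\\
p_j,\ x^\pm&2&4&\mbox{link},\ 10\\
x^\pm,\ q_j^\pm&1&5&\mbox{link},\ 11\\
x^\pm,\ q_j^\mp&\sqrt{r^2+25h^2}\in(1,5)&5&1,\ 11\\
p_j,\ q_j^\pm&3&9&\mbox{link},\ 15\\
p_j,\ q_l^\pm\ \ (l\ne j)&<3&9&3,\ 15
\end{array}
\]
The conditions (\ref{nonres}) hold with margins independent of $m$, with two
exceptions, and these hold exactly at finite $m$. Distinct sites of one ring have
equal $A_a$ and different positions. For $l\ne j$ the distance from $p_j$ to
$q_l^\pm$ is strictly less than $\ell_3^\pm=|f_3^\pm|$, because the two radii have
opposite signs. So (\ref{nonres}) holds for all large $m$.

Fix such an $m$. The implicit function theorem now gives a critical point of
$L_\epsilon$, and hence an exact solution of (\ref{eom}), for all small
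$\epsilon>0$. It is continuous in $r$, and tends to the network solution uniformly
in $r$ as $\epsilon\to0$. At $\epsilon=0$ the matrices $X_1,\ldots,X_4$ distinguish
all sites, and the links connect them. So $X_1,\ldots,X_4,\phi,\phi^\dagger$ are
irreducible. This is an open condition, and it persists for small $\epsilon$.

\subsection{Interaction with a graviton}

We evaluate $W/\epsilon^4$ as $\epsilon\to0$, and then take $m$ large. The only
field strengths of order $\epsilon$ are the diagonal velocities $P_1,\ldots,P_4$
and
\[
\Phi_\alpha=F_{\alpha5}+iF_{\alpha6},\qquad
(\Phi_\alpha)_{ab}=i\epsilon\,(f_{ab},\,y_a-y_b)_\alpha\,\phi_{ab},
\qquad\alpha=0,\ldots,4 .
\]
After division by $\epsilon$, the velocities and the links of the third kind have
operator norm $O(1)$. The links ending on $x^\pm$ form matrices of bounded rank
and operator norm $O(\sqrt m)$. Keeping only the latter thus changes
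$W/\epsilon^4$ by $O(m^{3/2})$.

When only $\Phi_\alpha$ is present, (\ref{W}) reduces to
\be\label{WPhi}
\frac W{96}=\tfrac14\STr\Phi_\alpha\Phi^\alpha\Phi_\beta^\dagger\Phi^{\dagger\beta}
=\tfrac16\Tr|\Phi_\alpha\Phi^\alpha|^2
+\tfrac1{12}\Tr\Phi_\alpha\Phi_\beta^\dagger\Phi^\alpha\Phi^{\dagger\beta}.
\ee
Define null vectors $n_j^\pm=(1,\,r\zeta^j,\,\mp h)$. By (\ref{links}) and
(\ref{base}), up to $O(1/m)$,
\[
\frac{\Phi_{x^\pm q_j^\pm}}{i\epsilon}=\sqrt{\tfrac32}\;\bar\chi_j^\pm n_j^\pm,\qquad
\frac{\Phi_{p_jx^\pm}}{i\epsilon}=\sqrt3\;\chi_j^\pm n_j^\pm .
\]
With $\vartheta=2\pi(j-l)/m$, the Minkowski products are
\[
n_j^\pm\cdot n_l^\pm=-r^2(1-\cos\vartheta),\qquad
n_j^+\cdot n_l^-=-(1+h^2-r^2\cos\vartheta).
\]
We need two sums, valid for $m\ge4$:
\[
\Sigma_0=\sum_{j,l}(n_j^+\cdot n_l^+)^2=\tfrac32m^2r^4,\qquad
\Sigma_1=\sum_{j,l}\zeta^{j-l}(n_j^+\cdot n_l^-)^2=-m^2r^2(1+h^2).
\]

The matrix $\Phi_\alpha\Phi^\alpha$ has entries only between $p_j$ and $q_l^\pm$, so
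in units of $\epsilon^4$ the first trace in (\ref{WPhi}) is
$2\cdot3\cdot\frac32\,\Sigma_0=9\Sigma_0$. The second trace is
\[
\sum_{a,b,c,d}(\Phi_{ab}\cdot\Phi_{cd})\,(\bar\Phi_{cb}\cdot\bar\Phi_{ad}).
\]
It has three kinds of terms. Those with $a=c=x^\pm$ contribute $\frac92\Sigma_0$.
Those with $b=d=x^\pm$ contribute $18\Sigma_0$. Those in which $b$ and $d$ are the
two different axis points contribute $18\Sigma_1$, which is negative. Altogether
\[
\lim_{\epsilon\to0}\frac W{96\epsilon^4}
=\tfrac{27}8\Sigma_0+\tfrac32\Sigma_1+O(m^{3/2})
=\tfrac3{16}m^2r^2(35r^2-16)+O(m^{3/2}).
\]
The energy comes from the rotation and from the links:
\[
\lim_{\epsilon\to0}\frac{RE}{\epsilon^2}
=\tfrac12\sum_a|\Omega y_a|^2+m\sum_{n,\pm}(\varphi_n^\pm\ell_n^\pm)^2
=9m+18m+O(1).
\]
Substituting into (\ref{kappa}), we arrive at
\be\label{result}
\lim_{\epsilon\to0}\frac\kappa N=\frac{r^2(35r^2-16)}{3888}+O(m^{-1/2}).
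\ee
The leading term is $-29/62208<-1/6000$ at $r^2=\frac14$, and $1/5184>1/6000$ at
$r^2=\frac12$. Fix a large $m$ and then a small $\epsilon$. Since $\kappa$ is
continuous in $r$, it takes every value between $-N/6000$ and $N/6000$. This
proves the theorem.

The smallness of $\epsilon$ does not force these objects into the quantum regime.
The rescaling $X_i(t)\to\gamma X_i(\gamma t)$ preserves both (\ref{eom}) and
$\kappa$, and makes all occupation numbers as large as we like.

\subsection{Two consequences}

In these solutions a finite fraction of the energy is concentrated at the two
sites $x^\pm$. The failure of the large-$N$ theorem does not require such
concentration. Fix one of them, with ratio $\kappa_1$. The virial theorem gives
$v_1=\bar e_1/3$ at all times. Form its product with a round sphere in the unused
directions $7,8,9$, with $\bar e_2=\bar e_1$. By (\ref{product}),
\[
\kappa=\tfrac14\bigl(\kappa_1+\kappa_2+\tfrac{14}9\bigr).
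\]
As the rank of the sphere grows, $\kappa_2\to1$ and the operator norm of $e/\bar e$
stays bounded. Thus every real number is a large-$N$ limit of $\kappa$ along a
sequence of bound states with bounded energy density.

The repulsion also extends to massive probes. The coupling of two objects is
(\ref{W}) evaluated on $F\otimes1-1\otimes\tilde F^T$ \cite{KT}. For bound states
it equals $\tilde NW+N\tilde W$ plus products of quadratic traces, and the latter
are bounded by a universal multiple of $R^2E\tilde E$. For two copies of one
solution this is $96R^2E^2(2\kappa+O(1))$. Taking $\kappa=-N/6000$ with $N$ large,
we obtain two massive objects which repel each other at all times.

\section{Conclusions}

We have replaced the formal large-$N$ argument of \cite{KT} by an identity which
holds for irreducible matrices of any size. The supergravity potential is recovered
when the field strengths nearly commute, the four-brackets are small, and the
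energy flux is nearly the gradient of a longitudinal coordinate, all measured as in
Section \ref{sec:main}. Without such conditions the answer depends strongly on $N$.
The coupling of a bound state is universal at $N=2$, has a sharp positive lower
bound at $N=3$, and takes values of either sign and of order $N$ at large $N$.
Since $W$ is proportional to $T^{--}$, the matrix stress tensor violates the null
energy condition even after integration over space and averaging over time.

Our results concern the leading one-loop potential. As in \cite{KT}, the separation
is taken large before $N$. They do not contradict the conjecture of \cite{BFSS},
but they show that a bounded irreducible matrix solution need not describe a
localized object in eleven dimensions.

Several questions remain. The conditions of Section \ref{sec:main} are sufficient
but not necessary, since the terms of $\cD$ can cancel, and we have not shown how
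long they persist for generic initial data. We make no claim that the repulsive
solutions are stable. We also do not know the least $N$ which admits repulsion,
only that it exceeds three. It would be particularly interesting to determine
$\kappa$ for a typical chaotic trajectory, and to learn whether quantum effects
restore a positivity property of $T^{--}$.

\end{document}
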